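\documentclass[twoside,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rand}{\mathrm{rand}}
\DeclareMathOperator{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\textbf{A Three-Block Proof of the Butler--Costello--Graham Conjecture
on Monochromatic Constellations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given rationals \(0=q_0<q_1<\cdots<q_k=1\), a constellation in \([n]\) is a
subset of the form \(\{s+q_0d,\dots,s+q_kd\}\) with \(d\ne0\). Butler,
Costello, and Graham conjectured that, for \(k\ge2\), some two-coloring of
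\([n]\) has fewer monochromatic constellations than a random one by a constant
factor. Yang and Mao proved this by passing to a continuous model and
computing correlations of Fourier modes. In this paper, we give a short proof
by direct counting. It biases the random coloring on three adjacent blocks in
the middle of \([n]\), and it yields the same \(O(n)\) error term with an
explicit saving.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Many existence theorems in combinatorics have a counting counterpart. In
Ramsey theory, once a pattern is known to appear in a single color, one may ask
how rarely it can be made to do so. This is the subject of \emph{Ramsey
multiplicity}, and its natural benchmark is the uniformly random coloring. A
pattern is called \emph{common} if no two-coloring is asymptotically better
than this benchmark, and \emph{uncommon} otherwise.

The first results concerned graphs. The triangle is common by a theorem of
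Goodman \cite{Goodman59}. Erd\H{o}s \cite{Erdos62} expected the same of all
complete graphs, and Burr and Rosta \cite{BR80} of all graphs. Thomason
\cite{Th89} and Sidorenko \cite{Sidorenko89}, respectively, found
counterexamples.

For the interval \([n]=\{1,\dots,n\}\), Graham, R\"odl, and Ruci\'nski
\cite{GRR96} raised the multiplicity problem for \(x+y=z\), which was settled
in \cite{RZ98,Sc99}. Parrilo, Robertson, and Saracino \cite{PRS08} used a
block coloring to show that three-term arithmetic progressions are uncommon,
and Costello and Elvin \cite{CE23} reached the same conclusion for all
three-term equations. Progressions of lengths four and five are treated in
\cite{BCG10,LP12}. Dong, Mani, Pham, and Tidor \cite{DMPT24} showed that
\(x+2y=z+2w\) is uncommon in \([n]\), although it is common over finite fields
\cite{FPZ21}.

Butler, Costello, and Graham \cite{BCG10} studied the following generalization
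of arithmetic progressions. A \emph{constellation pattern} is a list of
rationals \(Q=[0=q_0<q_1<\cdots<q_k=1]\), and a \emph{\(Q\)-constellation in
\([n]\)} is a set
\[
\{s+q_0d,\dots,s+q_kd\}\subseteq[n],\qquad s,d\in\Z,\quad d\ne0.
\]
Let \(D\) be the least common denominator of the \(q_i\). Put \(\nu_Q=2\) if
\(Q\) is \emph{symmetric}, meaning that \(q_i+q_{k-i}=1\) for every \(i\), and
put \(\nu_Q=1\) otherwise. We write \(M_Q(\chi)\) for the number of
\(Q\)-constellations on which a coloring \(\chi:[n]\to\{\pm1\}\) is constant.
As we check in Section~\ref{sec:preliminaries}, its average over all colorings
is \(\gamma_{\rand}(Q)n^2+O_Q(n)\), where
\[
\gamma_{\rand}(Q)=\frac{1}{2^k\nu_QD}.
\]

When \(k=1\), every pair is a constellation, and convexity shows that the
coefficient \(1/4\) cannot be lowered. Butler, Costello, and Graham lowered
the coefficient for every pattern with \(k=2\), and predicted that the same
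can be done for longer patterns.

\begin{conjecture}[Butler, Costello, and Graham \cite{BCG10}]\label{con}
If \(k\ge2\), then \(\min_\chi M_Q(\chi)\le\gamma n^2+o(n^2)\) for some
\(\gamma<\gamma_{\rand}(Q)\).
\end{conjecture}

Yang and Mao \cite[Theorem~1.1]{YM26} proved Conjecture~\ref{con} with error
term \(O_Q(n)\). We give a new proof of their theorem, which we state with the
constant that our argument provides.

\begin{theorem}\label{thm:main}
For every constellation pattern \(Q\) with \(k\ge2\), there are colorings
\(\chi_n:[n]\to\{\pm1\}\), \(n\ge1\), satisfying
\[
M_Q(\chi_n)\le\bigl(\gamma_{\rand}(Q)-\delta_Q\bigr)n^2+O_Q(n),
\qquad\text{where}\quad
\delta_Q=\frac{1}{4^{k+1}\,18^4\,\nu_QD^5}>0.
\]
\end{theorem}

As in \cite{YM26}, we give the random coloring a small bias \(\lambda g\). The
task is then to make the sum of the pair products \(g(x_i)g(x_j)\), over all
copies \((x_0,\dots,x_k)\) of the pattern in \([n]\), negative and of order
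\(n^2\). A reduction of this kind also appears in \cite{DMPT24}, where a
suitable step function is found by computer for one equation. Yang and Mao
construct \(g\) by transferring the sum to an integral, evaluating the
correlations of \(\cos(2\pi Dx)\) and \(\cos(2\pi(D+1)x)\) in closed form, and
perturbing the first mode by the second.

Our contribution is to replace all of these steps by a sign argument. We let
\(g\) equal \(+1,-1,+1\) on three adjacent blocks with lengths in the ratio
\(1:2:1\). Over all copies of the pattern in \(\Z\), the pair products cancel
up to a bounded error. At the right scale, restricting to \([n]\) keeps every
negative product and discards many positive ones, so what remains is negative.
Block colorings were used for this problem in \cite{PRS08,BCG10}, and
\cite{PRS08} already analyzes three-term progressions by counting the pairs
that extend to a progression inside \([n]\). The proof below does not rely on
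any of the cited results.

Section~\ref{sec:preliminaries} counts constellations, and
Section~\ref{sec:variation} reduces the theorem to a quadratic form. Both are
routine and have counterparts in \cite{YM26}. The new argument is in
Section~\ref{sec:negative}. We deduce Theorem~\ref{thm:main} in
Section~\ref{sec:deterministic} and note two consequences in
Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:preliminaries}

From now on \(Q\) is fixed, \(k\ge2\), and implied constants depend only on
\(Q\). The integers \(a_i=Dq_i\) satisfy \(0=a_0<a_1<\cdots<a_k=D\).

\subsection{Inner and outer copies}

A \emph{copy} is a tuple \(x=(x_0,\dots,x_k)\) with
\[
x_i=s+a_it\qquad(0\le i\le k)
\]
for some \(s,t\in\Z\). We allow \(t=0\), in which case the copy is
\emph{constant}. A copy is \emph{inner} if all its entries lie in \([n]\), and
\emph{outer} otherwise. Since \(x_j-x_i=(a_j-a_i)t\), for each \(i<j\) we have
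a bijection
\begin{equation}\label{eq:pairs}
\{\text{copies}\}\longrightarrow
\{(u,v)\in\Z^2:\ a_j-a_i\text{ divides }v-u\},
\qquad x\longmapsto(x_i,x_j).
\end{equation}

\subsection{Counting copies and constellations}

\begin{lemma}\label{lem:count}
There are \(n^2/D+O(n)\) inner copies, of which \(n\) are constant. Sending a
copy to its set of entries is a \(\nu_Q\)-to-one map from the nonconstant inner
copies onto the \(Q\)-constellations in \([n]\).
\end{lemma}

\begin{proof}
A copy is inner exactly when \(x_0,x_k\in[n]\), so the count follows from
\eqref{eq:pairs} with \((i,j)=(0,k)\). For \(d\in\Z\), the numbers \(q_id\)
are all integers exactly when \(d=Dt\) with \(t\in\Z\). Hence the
constellations are precisely the sets of entries of nonconstant inner copies.
Such a copy is strictly monotone, so the only other copy that could have the
same entries is its reversal. The reversal is a copy exactly when
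\(s+a_{k-i}t=(s+Dt)-a_it\) for all \(i\), that is, when \(Q\) is symmetric.
\end{proof}

There are thus \(n^2/(\nu_QD)+O(n)\) constellations. Each is monochromatic in
a proportion \(2^{-k}\) of all colorings, which gives the stated value of
\(\gamma_{\rand}(Q)\).

\section{A biased coloring and its second variation}\label{sec:variation}

For \(g:\Z\to[-1,1]\), put
\[
T(g)=\sum_{0\le i<j\le k}\ \sum_{x\text{ inner}}g(x_i)g(x_j).
\]

\begin{lemma}\label{lem:expansion}
Let \(0\le\lambda\le1\). Choose the colors \(\chi(u)\), \(u\in[n]\),
independently, with \(\chi(u)=1\) having probability \((1+\lambda g(u))/2\).
Then
\[
\nu_Q\E[M_Q(\chi)]\le
\bigl(2^{-k}+\lambda^4\bigr)\frac{n^2}{D}+2^{-k}\lambda^2T(g)+O(n).
\]
\end{lemma}

\begin{proof}
A nonconstant inner copy \(x\) has distinct entries, so it is monochromatic
with probability
\begin{align*}
\prod_{i=0}^k\frac{1+\lambda g(x_i)}2+\prod_{i=0}^k\frac{1-\lambda g(x_i)}2
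&=2^{-k}\sum_{\substack{S\subseteq\{0,\dots,k\}\\ |S|\text{ even}}}
\lambda^{|S|}\prod_{i\in S}g(x_i)\\
&\le2^{-k}+2^{-k}\lambda^2\sum_{i<j}g(x_i)g(x_j)+\lambda^4.
\end{align*}
The inequality holds because there are \(2^k\) even sets \(S\), and each term
with \(|S|\ge4\) is at most \(\lambda^4\). Now sum over \(x\) and apply
Lemma~\ref{lem:count}; the constant copies contribute only \(O(n)\) to
\(T(g)\).
\end{proof}

\section{A three-block negative direction}\label{sec:negative}

For \(i<j\), a copy extends past \(x_i\) by \(a_i|t|\) on one side and past
\(x_j\) by \((D-a_j)|t|\) on the other. The larger of these two
\emph{overhangs} equals \(R_{ij}|x_j-x_i|\), where
\[
R_{ij}=\frac{\max\{a_i,\,D-a_j\}}{a_j-a_i}.
\]
Let \(R=\max_{i<j}R_{ij}\). Clearly \(R\le D-1\). Also \(R\ge1\), because
\(R_{01}=(D-a_1)/a_1\) and \(R_{1k}=a_1/(D-a_1)\) are reciprocal. This is the
only place where we use \(k\ge2\).

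Define the real numbers \(c=(n+1)/2\) and \(m=n/(12+18R)\). Then
\(n/2=6m+9Rm\), so for every integer \(u\),
\begin{equation}\label{eq:interval}
u\in[n]\quad\Longleftrightarrow\quad|u-c|\le6m+9Rm.
\end{equation}
Our direction is the function \(g:\Z\to\{-1,0,1\}\) given by
\begin{equation}\label{eq:g}
g(u)=
\begin{cases}
-1, & |u-c|\le3m,\\
+1, & 3m<|u-c|\le6m,\\
0, & |u-c|>6m.
\end{cases}
\end{equation}
We compute \(T(g)\) as a sum over all copies minus a sum over the outer ones.
By \eqref{eq:pairs}, both sums have finitely many nonzero terms.

\begin{lemma}\label{lem:all}
For each \(i<j\), the sum of \(g(x_i)g(x_j)\) over all copies \(x\) is
\(O(1)\).
\end{lemma}

\begin{proof}
Put \(h=a_j-a_i\). By \eqref{eq:pairs}, the sum equals
\[
\sum_{r=0}^{h-1}\Bigl(\sum_{u\in r+h\Z}g(u)\Bigr)^2.
\]
On each residue class modulo \(h\), the function \(g\) takes each of the values
\(+1\) and \(-1\) at \(6m/h+O(1)\) points. Every square is therefore \(O(1)\).
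\end{proof}

\begin{lemma}\label{lem:outer}
The outer copies have the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For all \(i<j\), every outer copy satisfies \(g(x_i)g(x_j)\ge0\).
\item For some \(i<j\), at least \(m^2/D-O(n)\) outer copies satisfy
\(g(x_i)g(x_j)=1\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that \(g(x_i)g(x_j)<0\). One of \(x_i,x_j\) is within \(3m\) of
\(c\) and the other is within \(6m\), so \(|x_j-x_i|\le9m\). Both overhangs
are then at most \(9Rm\), and every entry of \(x\) is within \(6m+9Rm\) of
\(c\). By \eqref{eq:interval}, the copy is inner.

(ii) Choose \(i<j\) with \(R_{ij}=R\), and consider the copies with
\[
c-6m\le x_i<c-5m,\qquad c+5m<x_j\le c+6m.
\]
They satisfy \(g(x_i)g(x_j)=1\), and by \eqref{eq:pairs} their number is
\(m^2/(a_j-a_i)+O(n)\ge m^2/D-O(n)\). Each has \(x_j-x_i>10m\), so one of its
overhangs exceeds \(10Rm\). The corresponding endpoint is at distance more than
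\(5m+10Rm\) from \(c\). Since \(R\ge1\), we have \(5m+10Rm\ge6m+9Rm\), and the
copy is outer by \eqref{eq:interval}.
\end{proof}

\begin{proposition}\label{prop:negative}
With \(\varepsilon=(18D)^{-2}\), the function \eqref{eq:g} satisfies
\(T(g)\le-\varepsilon n^2/D+O(n)\).
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:all} and \ref{lem:outer} give
\[
T(g)=\sum_{i<j}\ \sum_{\text{all }x}g(x_i)g(x_j)
-\sum_{i<j}\ \sum_{x\text{ outer}}g(x_i)g(x_j)
\le-\frac{m^2}{D}+O(n),
\]
and \(m\ge n/(18D)\) because \(R\le D-1\).
\end{proof}

\section{From three blocks to deterministic colorings}\label{sec:deterministic}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:expansion} to the function \eqref{eq:g}, with
\(\lambda^2=2^{-k-1}\varepsilon\). By Proposition~\ref{prop:negative},
\begin{align*}
\E[M_Q(\chi)]
&\le\bigl(2^{-k}+\lambda^4-2^{-k}\varepsilon\lambda^2\bigr)
\frac{n^2}{\nu_QD}+O(n)\\
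&=\bigl(2^{-k}-4^{-k-1}\varepsilon^2\bigr)\frac{n^2}{\nu_QD}+O(n)
=\bigl(\gamma_{\rand}(Q)-\delta_Q\bigr)n^2+O(n).
\end{align*}
Take \(\chi_n\) to be any outcome for which \(M_Q\) is at most its expectation.
\end{proof}

\section{Applications}\label{sec:applications}

Yang and Mao draw two consequences from their theorem
\cite[Section~6]{YM26}. Both hold with the explicit constant \(\delta_Q\) of
Theorem~\ref{thm:main}.

\subsection{Linear systems}

The integer solutions of the system
\[
Dx_i=(D-a_i)x_0+a_ix_k\qquad(1\le i\le k-1)
\]
satisfy \(x_i=x_0+q_i(x_k-x_0)\), so they are exactly our copies. By
Lemma~\ref{lem:count}, a coloring \(\chi\) of \([n]\) has \(\nu_QM_Q(\chi)\)
monochromatic nonconstant solutions. For \(\chi_n\), this is at least
\(\nu_Q\delta_Qn^2-O(n)\) below the average over all colorings. The system is
therefore uncommon in \([n]\).

\subsection{Spin systems}

Regard a coloring as a configuration of \(n\) spins, and charge one unit of
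energy for each constellation whose spins all agree. The total energy is then
\(M_Q\). By Theorem~\ref{thm:main}, the ground-state energy is at least
\(\delta_Qn^2-O(n)\) below the mean energy of a uniformly random
configuration.

\begin{thebibliography}{99}

\bibitem{BR80}
S.~A. Burr and V. Rosta, On the Ramsey multiplicities of graphs---problems and
recent results, \emph{J. Graph Theory} 4 (1980), 347--361.

\bibitem{BCG10}
S. Butler, K.~P. Costello, and R. Graham, Finding patterns avoiding many
monochromatic constellations, \emph{Experiment. Math.} 19 (2010), 399--411.

\bibitem{CE23}
K.~P. Costello and G. Elvin, Avoiding monochromatic solutions to 3-term
equations, \emph{J. Comb.} 14 (2023), 281--304.

\bibitem{DMPT24}
D. Dong, N. Mani, H.~T. Pham, and J. Tidor, On monochromatic solutions to
linear equations over the integers, arXiv:2410.13758 (2024).

\bibitem{Erdos62}
P. Erd\H{o}s, On the number of complete subgraphs contained in certain graphs,
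\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 459--464.

\bibitem{FPZ21}
J. Fox, H.~T. Pham, and Y. Zhao, Common and Sidorenko linear equations,
\emph{Q. J. Math.} 72 (2021), 1223--1234.

\bibitem{Goodman59}
A.~W. Goodman, On sets of acquaintances and strangers at any party,
\emph{Amer. Math. Monthly} 66 (1959), 778--783.

\bibitem{GRR96}
R. Graham, V. R\"odl, and A. Ruci\'nski, On Schur properties of random subsets
of integers, \emph{J. Number Theory} 61 (1996), 388--408.

\bibitem{LP12}
L. Lu and X. Peng, Monochromatic 4-term arithmetic progressions in 2-colorings
of \(\Z_n\), \emph{J. Combin. Theory Ser. A} 119 (2012), 1048--1065.

\bibitem{PRS08}
P.~A. Parrilo, A. Robertson, and D. Saracino, On the asymptotic minimum number
of monochromatic 3-term arithmetic progressions, \emph{J. Combin. Theory
Ser. A} 115 (2008), 185--192.

\bibitem{RZ98}
A. Robertson and D. Zeilberger, A 2-coloring of \([1,N]\) can have
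\((1/22)N^2+O(N)\) monochromatic Schur triples, but not less!,
\emph{Electron. J. Combin.} 5 (1998), R19.

\bibitem{Sc99}
T. Schoen, The number of monochromatic Schur triples,
\emph{European J. Combin.} 20 (1999), 855--866.

\bibitem{Sidorenko89}
A.~F. Sidorenko, Cycles in graphs and functional inequalities,
\emph{Math. Notes} 46 (1989), 877--882.

\bibitem{Th89}
A. Thomason, A disproof of a conjecture of Erd\H{o}s in Ramsey theory,
\emph{J. London Math. Soc. (2)} 39 (1989), 246--255.

\bibitem{YM26}
G. Yang and Y. Mao, Complete resolution of the Butler--Costello--Graham
conjecture on monochromatic constellations, arXiv:2604.02115 (2026).

\end{thebibliography}

\end{document}
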